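\documentclass[prd,aps,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Sterile Neutrinos from the Supersymmetry Breaking Sector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the sterile neutrino can be the massless fermion of a weakly
coupled sector which breaks supersymmetry dynamically. Hidden gauge invariance
then forbids its renormalizable Yukawa coupling, and its Dirac mass is
calculable: at leading order
$m_D=1.51\,(h/\lambda)\,m_{3/2}\langle H_u\rangle/M_G$, with $h/\lambda$ a
ratio of two couplings. In contrast to the mechanism of Babu and Yanagida, the
sterile sneutrino is superheavy and has no flat direction, and the operator
responsible for the mass cannot produce a deeper vacuum. Three such sectors
cancel the $B-L$ anomalies of the standard model and give Dirac masses of the
observed size for a gravitino mass of several hundred TeV.
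\end{abstract}

\maketitle

Oscillation into a sterile state is no longer a possible explanation of the
solar neutrino deficit \cite{sno}, and three flavors with
$\Delta m^2_{21}\simeq7.5\times10^{-5}$~eV$^2$ and
$|\Delta m^2_{31}|\simeq2.5\times10^{-3}$~eV$^2$ fit the data well
\cite{nufit}. Light sterile neutrinos are still needed if neutrinos are Dirac
particles, and their Yukawa couplings must then be of order $10^{-13}$. It is
attractive to identify this number with the ratio of the gravitino mass
$m_{3/2}$ to the Planck scale $M_G=2.435\times10^{18}$~GeV, as was done by
Babu and Yanagida \cite{by} and in Refs.~\cite{ahmsw,bn,later,wells}. In those
models a light sterile neutrino is elementary, and its scalar partner has only
a soft mass. In this paper we obtain the same suppression from a sterile
neutrino which belongs to the supersymmetry (SUSY) breaking sector itself. We
compute the coefficient of its mass and prove that the new interaction leaves
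the vacuum stable.

Let us first recall why the scalar partner is a problem. An elementary sterile
sneutrino $\tilde S$ may be displaced by an amount of order $M_G$ during
inflation. It then dominates the universe and decays late. The proposal of
Ref.~\cite{by} was the superpotential $hZ\ell H_uS/M_G$, where $\ell$ is a
lepton doublet and $Z$ is the SUSY breaking field of the model of
Ref.~\cite{iyit}. The $F$ term of $Z$ gives a large trilinear coupling
$A\tilde S\tilde\ell H_u$ and hence a fast decay, while a supergravity shift of
$Z$ gives the neutrino mass. The renormalizable Yukawa coupling was set to
zero, and the sign of an incalculable K\"ahler coefficient was assumed.
Borzumati, Hamaguchi, Nomura and Yanagida \cite{bhny} noted that the sign
assumption can be dropped at weak coupling \cite{clp}. They also found that the
trilinear coupling creates a deeper minimum, that tunneling requires
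$h\lesssim0.1$, and that a sneutrino displaced beyond the weak scale rolls into
the wrong vacuum. Their remedy was to keep $\tilde S$ at the origin after
inflation.

No choice of $A$ avoids this conflict. Along $|\tilde\ell|=|H_u|=\phi$, with
the least favorable phase, the coefficient of $\phi^2$ in the potential is
$m_\phi^2+2y^2|\tilde S|^2-2|A\tilde S|$. Here $y$ is the Yukawa coupling and
$m_\phi$ is a soft mass. This coefficient is nonnegative for all
$|\tilde S|\le S_0$ only if
\begin{equation}
 |A|\le\max\left(\sqrt2\,y\,m_\phi,\ m_\phi^2/S_0\right).
 \label{nogo}
\end{equation}
For $S_0\sim M_G$ and $y\sim m_\phi/M_G$, the decay through $A$ is then no
faster than the decay through $y$.

We therefore remove the light scalar altogether. That sterile neutrinos may be
massless composites required by anomaly matching is an idea of Arkani-Hamed and
Grossman \cite{ag}. They remarked, without constructing a model, that the
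compositeness scale could be related to the weak scale if the same dynamics
broke SUSY. The composite generations of Ref.~\cite{alt} contain a right-handed
neutrino and do arise from SUSY breaking, but those models are incalculable,
rest on a dynamical assumption and have a false vacuum. We use instead the
$SU(3)\times SU(2)$ model of Affleck, Dine and Seiberg \cite{ads}, whose
massless charged fermion is well known \cite{ads,bpr}. Its fields are neutral
under the standard model gauge group, and we assign them $B-L$ charges as shown
by the subscripts:
\begin{equation}
 Q\,(3,2)_{-1/6},\qquad \bar D\,(\bar3,1)_{-1/3},\qquad
 \bar U\,(\bar3,1)_{2/3},\qquad L\,(1,2)_{1/2}.
 \label{fields}
\end{equation}
With $\bar Q=(\bar D,\bar U)$, the gauge invariant chiral fields are generated
by
\begin{equation}
 X_1=\bar DQL,\qquad X_2=\bar UQL,\qquad X_3=\det(\bar QQ).
\end{equation}
The fields $X_1$ and $X_3$ are neutral, and $X_2$ has $B-L=1$, the charge of a
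right-handed antineutrino. There is no chiral invariant of degree less than
three. Hence no renormalizable coupling to the minimal supersymmetric standard
model (MSSM) exists, and the leading superpotential coupling to $\ell_iH_u$ is
the one in
\begin{equation}
 W=\lambda X_1+\epsilon X_2+\frac{\Lambda^7}{X_3}+W_{\rm MSSM},\qquad
 \epsilon\equiv\frac{h_i\,\ell_iH_u}{M_G^2}.
 \label{W}
\end{equation}
The third term is generated by $SU(3)$ instantons \cite{ads}, and we take
$\lambda$ and $\Lambda$ positive. The important feature of Eq.~(\ref{W}) is
that $(X_1,X_2)$ is a doublet of the flavor symmetry which rotates $\bar D$
into $\bar U$. The hidden sector therefore sees only the length of the coupling
vector $(\lambda,\epsilon)$,
\begin{equation}
 \rho=\sqrt{\lambda^2+|\epsilon|^2}\ \ge\ \lambda .
\end{equation}
Standard model fields can increase this coupling but can never cancel it. In
Ref.~\cite{by}, by contrast, $\ell H_uS$ can cancel the $F$ term of $Z$.

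We now determine the vacuum. We work in the usual calculable limit, in which
$\rho$ is much smaller than both hidden gauge couplings and the $SU(2)$
dynamical scale is negligible. The fields are then large compared with
$\Lambda$, their K\"ahler potential is canonical, and they lie on the $D$-flat
directions.\footnote{All results below are of leading order in this limit.
Corrections are of relative order $\rho^2/g^2$ and $g^2/16\pi^2$, with $g$ a
hidden gauge coupling. The $SU(3)$ loop corrections fall only as
$1/\ln(1/\lambda)$, so for $\lambda\sim10^{-2}$ the numerical coefficients may
change by tens of percent. As always in this model, the region in which part of
$SU(3)$ is strongly coupled is outside the calculation. Dimensional analysis
places it at parametrically higher energy.} This vacuum has been studied before
\cite{ads,bpr,shacham}, and its numerical values are known. We need the
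potential away from the minimum as well, so we give an analytic treatment.

Write $Q$ as a $3\times2$ matrix, $\bar Q$ as a $2\times3$ matrix, and $L$ as a
column such that $(X_1,X_2)^T=\bar QQL$. The $D$ terms vanish when
$QQ^\dagger-\bar Q^\dagger\bar Q$ and $Q^\dagger Q-LL^\dagger$ are multiples of
the unit matrix. The first multiple is zero, because both of its terms are
nonnegative and have rank at most two. Gauge transformations then bring every
flat direction to the form
\begin{equation}
 Q=\begin{pmatrix}a&0\\0&b\\0&0\end{pmatrix},\qquad
 \bar Q=u\begin{pmatrix}a&0&0\\0&b&0\end{pmatrix},\qquad
 L=e^{i\alpha}\begin{pmatrix}c\\0\end{pmatrix},
\end{equation}
where $a\ge b\ge0$, $c=\sqrt{a^2-b^2}$ and $u\in U(2)$. Put
$(\lambda_1,\lambda_2)=e^{i\alpha}(\lambda,\epsilon)u$ and $w=\Lambda^7/X_3$.
Up to phases and the rotation $u$, the nonzero derivatives of $W$ with respect
to the hidden fields are
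\begin{equation}
\begin{array}{llll}
 L:\quad&\lambda_1a^2,&\lambda_2b^2,&\\
 \bar Q:\quad&\lambda_1ac-w/a,\quad&\lambda_2ac,\quad&w/b,\\
 Q:\quad&\lambda_1ac-w/a,&\lambda_2bc,&w/b.
\end{array}
\label{F}
\end{equation}
Adding their squares, and using
\begin{equation}
 b^4+a^2c^2+b^2c^2=a^4,
 \label{id}
\end{equation}
we obtain the hidden sector potential
\begin{equation}
 V_h=\rho^2a^4+\frac{2\Lambda^{14}}{a^4b^6}
 +2\left|\rho\,ac\,z-\frac{\Lambda^7}{a^3b^2}\right|^2,\qquad
 z\equiv\frac{\lambda_1\det u}{\rho}.
 \label{Vh}
\end{equation}
The variable $z$ ranges over the closed unit disk. The vector $(X_1,X_2)$ has
length $a^2c$, and its component which does not appear in
$\lambda X_1+\epsilon X_2$ has modulus
\begin{equation}
 X_\perp=a^2c\sqrt{1-|z|^2}.
\end{equation}
The potential is independent of one remaining phase, which is the $R$ axion.

Apart from this phase, $V_h$ has exactly one local minimum. A minimum exists,
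since $V_h$ diverges for $a\to\infty$ and for $b\to0$. It is not at $c=0$:
turning on $c$ with $z=1$ lowers $V_h$ at order $c$, while $b$ changes only at
order $c^2$. For $c>0$ define
\begin{equation}
 k=\frac{\Lambda^7}{\rho\,a^4b^2c},\qquad x=\frac{c^2}{b^2},
\end{equation}
so that the last term of Eq.~(\ref{Vh}) is $2\rho^2a^2c^2|z-k|^2$. This is
convex in $z$, and a local minimum must have $z=\min(k,1)$. If $k\le1$, the
term vanishes together with its first derivatives, and increasing $b$ at fixed
$a$ and $z$ lowers $V_h$. Every local minimum therefore has $k>1$ and $z=1$.
There
\begin{equation}
 V_h=\rho^2a^4G
 =\rho^{10/7}\Lambda^4\left[\frac{(1+x)^3}{k^2x}\right]^{2/7}G,\qquad
 G=1+2k^2x+\frac{2(k-1)^2x}{1+x}.
 \label{VG}
\end{equation}
Stationarity in $k$ gives $G=7[k^2x+k(k-1)x/(1+x)]$, which is
\begin{equation}
 k^2x\left[5+\frac{5-3/k-2/k^2}{1+x}\right]=1 .
 \label{s1}
\end{equation}
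Stationarity in $x$ gives
$k^2x+(k-1)^2x/(1+x)^2=G(1-2x)/[7(1+x)]$. Inserting the expression for $G$ just
found, we get
\begin{equation}
 (k-1)(1-2kx)=3k^2x(1+x).
 \label{s2}
\end{equation}
For $k>1$ the left side of Eq.~(\ref{s1}) increases with both $k$ and $x$, so
it defines a decreasing function $x(k)$. Along this curve the square bracket
exceeds 5 and increases. Thus $k^2x$ and $kx$ both decrease and are smaller
than $1/5$. The left side of Eq.~(\ref{s2}) then increases from zero and the
right side decreases, so the solution is unique. As can be checked by
substitution, it is
\begin{equation}
 k=1.5469,\qquad x=0.05885,\qquad G=1.3149,
 \label{sol}
\end{equation}
and it gives
\begin{equation}
 a=1.164\,\rho^{-1/7}\Lambda,\qquad V_0(\rho)=2.418\,\rho^{10/7}\Lambda^4 .
 \label{V0}
\end{equation}
The vacuum energy $V_0$ increases with $\rho$, so the ground state has
$\epsilon=0$. Then $z=1$ means $X_2=0$, and $B-L$ is unbroken.

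We can now compute the neutrino mass. The gradient of a gauge invariant chiral
field is orthogonal to the complexified gauge orbits. Its squared length is
therefore the corresponding entry of the inverse K\"ahler metric on the flat
directions. In the vacuum the derivatives of $X_2$ are the coefficients of
$\lambda_2$ in Eq.~(\ref{F}), and Eq.~(\ref{id}) shows that their squares add
up to $a^4$. Since $B-L$ forbids mixing with $X_1$ and $X_3$, the canonically
normalized field is
\begin{equation}
 S=X_2/a^2 .
\end{equation}
Its fermion $\nu_s$ is the only charged fermion on the flat directions, and has
no partner with which to become massive in the hidden sector. The second term
of Eq.~(\ref{W}) is the Yukawa coupling $(h_ia^2/M_G^2)\,\ell_iH_uS$. If this
sector alone breaks SUSY, the vanishing of the cosmological constant requires
$\lambda^2a^4G=3m_{3/2}^2M_G^2$. Eliminating $a$, we find the
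$\nu_i$--$\nu_s$ mass
\begin{equation}
 m_{D\,i}=\sqrt{\frac3G}\,\frac{h_i}{\lambda}\,
 \frac{m_{3/2}}{M_G}\,\langle H_u\rangle
 =1.08\times10^{-4}\ {\rm eV}\times\frac{h_i}{\lambda}\,
 \frac{m_{3/2}}{1\ {\rm TeV}}\,\sin\beta ,
 \label{mD}
\end{equation}
where $\sqrt{3/G}=1.51$ and $\langle H_u\rangle=174\sin\beta$~GeV. This has the
size found in Ref.~\cite{by}, but it contains no unknown constant of the strong
dynamics and needs no assumption on a sign.

Only the ratio $h/\lambda$ enters Eq.~(\ref{mD}). The two couplings multiply
members of one flavor doublet, so the hidden gauge interactions do not
renormalize this ratio. A large wave function factor for $Q$ or $L$ also
suppresses both equally. The small $\lambda$ needed for calculability is thus
compatible with $h/\lambda\sim1$.\footnote{The only other operators which
couple $\nu_s$ to $\nu_i$ at order $1/M_G^2$ are the K\"ahler terms
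$\sigma\bar D^\dagger\bar U+{\rm h.c.}$, with
$\sigma=\ell_i(\xi_iH_u+\xi'_iH_d^\dagger)/M_G^2$. For constant Higgs fields
they are removed by $\bar D\to\bar D-\sigma\bar U$, which leaves $X_3$
invariant and sends $\epsilon\to\epsilon-\lambda\sigma$. They merely shift
$h_i/\lambda$ by numbers of order one. We absorb this shift, and the standard
model running, into $h_i$.}

The scalar partner of $\nu_s$ is heavy. From Eq.~(\ref{Vh}) and
$2(1-{\rm Re}\,z)\ge1-|z|^2$ we have
\begin{equation}
 V_h(a,b,z)-V_h(a,b,1)=2\rho^2a^2c^2\left[\,|z|^2-1+2k(1-{\rm Re}\,z)\right]
 \ \ge\ 2(k-1)\rho^2\,\frac{X_\perp^2}{a^2}.
 \label{perp}
\end{equation}
For real $z\to1$ this is an equality to leading order in $X_\perp^2$. At
$\epsilon=0$ we have $X_\perp=a^2|\tilde S|$, and so\footnote{In the
normalization $\Lambda^7=2\Lambda_3^7$ of Ref.~\cite{bpr}, our results read
$V_0=3.59\,\lambda^{10/7}\Lambda_3^4$ and
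$m_{\tilde S}=1.345\,\lambda^{6/7}\Lambda_3$. The numerical minimization in
that paper gave the coefficients $3.59$ and $1.35$.}
\begin{equation}
 m_{\tilde S}=\sqrt{2(k-1)}\,\lambda a
 =6.3\times10^{9}\ {\rm GeV}\left(\frac{\lambda}{10^{-2}}\right)^{1/2}
 \left(\frac{m_{3/2}}{1\ {\rm TeV}}\right)^{1/2}.
 \label{mS}
\end{equation}
The sneutrino decays into $\nu_s$ and the goldstino with the standard width
\cite{martin}
\begin{equation}
 \Gamma=\frac{m_{\tilde S}^5}{16\pi V_0}=0.018\,\lambda^2m_{\tilde S}.
\end{equation}
For the reference values in Eq.~(\ref{mS}) its lifetime is
$6\times10^{-29}$~sec. This fast decay uses no large trilinear coupling to
standard model fields, and so does not conflict with Eq.~(\ref{nogo}).

We next show that the neutrino operator produces no new vacuum. In global SUSY
the full potential is $V_h$ plus a sum of squares, and therefore
\begin{equation}
 V\ge V_0(\rho)\ge V_0(\lambda)
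 \label{abs}
\end{equation}
for every value of the standard model fields. More is needed once soft terms
are added, because the stability of the MSSM relies on its own $F$ terms,
$f=\partial W_{\rm MSSM}$, and $X_2$ might cancel them. We claim that
\begin{equation}
 V\ \ge\ V_0(\lambda)+(1-\eta)\,|f|^2+V_D^{\rm MSSM},\qquad
 \eta=\frac{|h|^2}{\kappa\lambda^2}\,
 \frac{a^2\,(|\tilde\ell|^2+|H_u|^2)}{M_G^4},
 \label{stab}
\end{equation}
where $|h|^2=\sum_i|h_i|^2$, $a$ is the field value in Eq.~(\ref{Vh}), and
$\kappa$ is a positive number independent of all parameters.

To prove this we first establish
\begin{equation}
 V_h-V_0(\lambda)\ \ge\ \kappa\lambda^2|X_2|^2/a^2 .
 \label{lem}
\end{equation}
The minimum of $V_h$ is unique and has $k>5/4$, and $V_h$ diverges for
$a\to\infty$ and $b\to0$. By compactness there is a $\delta$ with
$0<\delta\le3/7$ such that $V_h\le(1+\delta)V_0(\rho)$ implies $k\ge5/4$. It is
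a pure number, since $\rho$ and $\Lambda$ scale out of Eq.~(\ref{Vh}). Suppose
first that $V_h>(1+\delta)V_0(\rho)$. Then $V_h\ge\rho^2a^4$ and $|X_2|\le a^3$
give Eq.~(\ref{lem}) with $\kappa=\delta/(1+\delta)$. Otherwise,
Eq.~(\ref{perp}) gives $V_h-V_0(\rho)\ge\rho^2X_\perp^2/(2a^2)$, and
$V_0(\rho)\ge\frac7{10}\rho^2a^4$. The concavity of $t^{5/7}$ then gives
\begin{equation}
 V_0(\rho)-V_0(\lambda)\ \ge\ \frac57\,V_0(\rho)\,\frac{|\epsilon|^2}{\rho^2}
 \ \ge\ \frac12\,a^4|\epsilon|^2 .
\end{equation}
Adding the two bounds and using $|X_2|\le X_\perp+a^3|\epsilon|/\rho$, we
obtain Eq.~(\ref{lem}) with $\kappa=1/4$. The smaller of the two values of
$\kappa$ works everywhere. Finally, the standard model $F$ terms are $f+d$ with
$d=X_2\,\partial\epsilon$, and
\begin{equation}
 |f+d|^2\ge(1-\eta)|f|^2-\frac{|d|^2}{\eta},\qquad
 |d|^2\le\frac{|h|^2|X_2|^2(|\tilde\ell|^2+|H_u|^2)}{M_G^4}.
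\end{equation}
By Eq.~(\ref{lem}), $|d|^2/\eta\le V_h-V_0(\lambda)$. This proves
Eq.~(\ref{stab}).

For fields well below the Planck scale $\eta$ is negligible. Supergravity
changes the hidden potential near its minimum only by a relative amount
$a/M_G$, which gives the $R$ axion a mass \cite{bpr}, and it adds the ordinary
MSSM soft terms. These must obey their usual stability conditions, but the
sterile neutrino imposes no further one. In particular there is no tunneling
bound on $h$.

A Planckian sneutrino amplitude does not arise either. The sum of the squared
hidden fields is $K=3a^2+b^2\le4a^2$, so that $V_h\ge\lambda^2K^2/16$ in every
direction. An expansion rate $H$ adds mass terms of size at most $\zeta H^2K$,
with $\zeta$ of order one \cite{drt}. For $H\ll m_{\tilde S}$ the sneutrino
stays at the origin. For $H\gg m_{\tilde S}$ the minimum has
$K\lesssim16\zeta H^2/\lambda^2$. The hidden fields then carry a fraction of
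order $5\zeta^2H^2/(\lambda M_G)^2$ or less of the total energy, which is about
$10^{-6}$ for $H=10^{13}$~GeV and $\lambda=10^{-2}$. We have seen that $V_h$
has no second minimum in which they could be trapped.\footnote{These are
estimates, and we do not attempt a complete thermal history. After high scale
inflation the hidden scalars, including the $R$ axion, decay into gravitinos.
This bounds the reheating temperature, as discussed in Ref.~\cite{bpr}.}

The same construction can supply all three right-handed neutrinos. The charges
in Eq.~(\ref{fields}) have no mixed anomaly with the hidden $SU(3)$ or $SU(2)$,
and they satisfy
\begin{equation}
 {\rm Tr}\,(B-L)=-1-1+2+1=1,\qquad
 {\rm Tr}\,(B-L)^3=-\tfrac1{36}-\tfrac19+\tfrac89+\tfrac14=1 .
\end{equation}
Both traces equal $-3$ in the MSSM. Thus $B-L$ is free of anomalies precisely
when there are three copies of the hidden sector, which we label by $A=1,2,3$.
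We take its $Z_4$ subgroup to be a gauge symmetry, as results from breaking
$U(1)_{B-L}$ with a field of charge four. The hidden vacua preserve this
subgroup. It contains matter parity and forbids Majorana masses to all orders
in $1/M_G$. Equations (\ref{abs}) and (\ref{stab}) hold with $V_0$ and $\eta$
summed over the sectors, by the same proof applied to each.

The Dirac mass matrix is now
$m_{iA}=h_{iA}a_A^2\langle H_u\rangle/M_G^2$. The vacuum energies
$V_A=\lambda_A^2a_A^4G$ add up to $3m_{3/2}^2M_G^2$, and taking the trace of
$m^\dagger m$ we obtain the sum rule
\begin{equation}
 \sum_{i=1}^3m_i^2=\frac3G\,R^2
 \left(\frac{m_{3/2}\langle H_u\rangle}{M_G}\right)^2,\qquad
 R^2=\frac{\sum_AV_A\sum_i|h_{iA}/\lambda_A|^2}{\sum_AV_A}.
\end{equation}
The quantity $R^2$ is a weighted mean of three squared coupling ratios. It
stays between the smallest and the largest of them, however SUSY breaking is
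shared among the sectors.\footnote{For comparable couplings, the solar
splitting requires the two largest dynamical scales to agree within a factor of
about $2.5$. This is expected if the three sectors have a common gauge coupling
at the Planck scale. The two goldstinos not absorbed by the gravitino have mass
about $2m_{3/2}$ \cite{goldstini}.} For the normal ordering with a negligible
lightest mass, $\sum m_i^2\simeq(0.051\ {\rm eV})^2$, and hence
\begin{equation}
 m_{3/2}\simeq\frac{470\ {\rm TeV}}{R\sin\beta}.
\end{equation}
The mixing angles are set by $h_{iA}$ and are not predicted. A gravitino this
heavy suits the model. The hidden sectors contain no singlet, so the gaugino
masses come from anomaly mediation \cite{amsb} and lie near the TeV scale,
while the sfermion masses are of order $m_{3/2}$. This spectrum is known to
accommodate the observed Higgs mass \cite{pgm}, and its connection with Dirac
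neutrino masses was noticed by Wells \cite{wells} for elementary right-handed
neutrinos.

The $Z_4$ symmetry is an assumption which we cannot dispense with. Without it
the K\"ahler potential could contain $(\bar D^\dagger\bar U)^2/M_G^2$, which
would give $\nu_s$ a Majorana mass of order $m_{3/2}\,a/M_G$, far above
Eq.~(\ref{mD}). With it the neutrinos are exactly Dirac particles, and the
observation of neutrinoless double beta decay would exclude the three-sector
model.

\begin{thebibliography}{99}

\bibitem{sno} Q.~R.~Ahmad {\it et al.} (SNO Collaboration), Phys.\ Rev.\ Lett.\
{\bf 89}, 011301 (2002).

\bibitem{nufit} I.~Esteban {\it et al.}, JHEP {\bf 12}, 216 (2024),
arXiv:2410.05380.

\bibitem{by} K.~S.~Babu and T.~Yanagida, hep-ph/0008110.

\bibitem{ahmsw} N.~Arkani-Hamed, L.~Hall, H.~Murayama, D.~Smith and N.~Weiner,
hep-ph/0006312.

\bibitem{bn} F.~Borzumati and Y.~Nomura, hep-ph/0007018.

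\bibitem{later} S.~Abel, A.~Dedes and K.~Tamvakis, hep-ph/0402287;
D.~A.~Demir, L.~L.~Everett and P.~Langacker, arXiv:0712.1341;
M.-C.~Chen, M.~Ratz, C.~Staudt and P.~K.~S.~Vaudrevange, arXiv:1206.5375.

\bibitem{wells} J.~D.~Wells, hep-ph/0411041.

\bibitem{iyit} K.-I.~Izawa and T.~Yanagida, hep-th/9602180;
K.~Intriligator and S.~Thomas, hep-th/9603158.

\bibitem{bhny} F.~Borzumati, K.~Hamaguchi, Y.~Nomura and T.~Yanagida,
hep-ph/0012118.

\bibitem{clp} Z.~Chacko, M.~A.~Luty and E.~Pont\'on, hep-th/9810253.

\bibitem{ag} N.~Arkani-Hamed and Y.~Grossman, hep-ph/9806223. See also
Y.~Grossman and D.~J.~Robinson, arXiv:1009.2781.

\bibitem{alt} N.~Arkani-Hamed, M.~A.~Luty and J.~Terning, hep-ph/9712389.

\bibitem{ads} I.~Affleck, M.~Dine and N.~Seiberg, Nucl.\ Phys.\ {\bf B256}, 557
(1985).

\bibitem{bpr} J.~Bagger, E.~Poppitz and L.~Randall, hep-ph/9405345.

\bibitem{shacham} T.~Shacham, arXiv:1202.6031.

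\bibitem{martin} S.~P.~Martin, hep-ph/9709356.

\bibitem{drt} M.~Dine, L.~Randall and S.~Thomas, hep-ph/9503303.

\bibitem{goldstini} C.~Cheung, Y.~Nomura and J.~Thaler, arXiv:1002.1967.

\bibitem{amsb} L.~Randall and R.~Sundrum, hep-th/9810155;
G.~F.~Giudice, M.~A.~Luty, H.~Murayama and R.~Rattazzi, hep-ph/9810442.

\bibitem{pgm} M.~Ibe and T.~T.~Yanagida, arXiv:1112.2462.

\end{thebibliography}

\end{document}
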